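\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{example}{\bf Example}

\begin{document}

\title[Polar Transformations with Arbitrary Weights]{The Degrees of Polar Transformations \\ with Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fassarella and Pereira proved that the polar transformations of $\prod F_j^{\lambda_j}$ and of $\prod F_j$ have the same degrees when the complex weights $\lambda_j$ lie in an open half-plane. We remove every hypothesis on the weights and give, for each degree, a necessary and sufficient condition for equality. All the degrees agree exactly when $\lambda$ lies on no slope of the Bernstein--Sato ideal of the $F_j$. For the other weights we bound the loss of degree from both sides and express it through Milnor fibres. An example shows that this loss is not a topological invariant.
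\end{abstract}

\maketitle

\section{Introduction}

Let $F_1,\dots,F_k\in\C[x_0,\dots,x_n]$, $n\ge1$, be non-constant homogeneous polynomials whose product $F$ is reduced. A non-zero vector of {\bf weights} $\lambda\in\C^k$ determines a multi-valued function $\FF^\lambda=\prod F_j^{\lambda_j}$, homogeneous of degree $\deg\lambda=\sum\lambda_j\deg F_j$, and a {\bf polar transformation}
\[
\nabla\FF^\lambda:\PP^n\dashrightarrow\check\PP^n,\qquad [x]\mapsto[\omega_\lambda(x)],\qquad \omega_\lambda=\sum_{j=1}^k\lambda_j\frac{dF_j}{F_j}.
\]
Its $i$-th degree $\deg_i(\nabla\FF^\lambda)$ is the degree of the closure of the pre-image of a generic linear space of dimension $i$. When $\deg\lambda=0$ this map is the Gauss map of the logarithmic foliation defined by $\omega_\lambda$.

Dolgachev \cite{Do} conjectured that for positive integral weights $\deg_0$ depends only on the hypersurface $D=V(F)$. Dimca and Papadima \cite{DP} proved this by writing $\deg_0$ as a signed Euler characteristic; see Huh \cite{Huh} for the corresponding formula for all the degrees. The main theorem of Fassarella and Pereira \cite[Theorem 3]{FP} says that
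\begin{equation}\label{E:inv}
\deg_i(\nabla\FF^\lambda)=\deg_i(\nabla F),\qquad i=0,\dots,n-1,
\end{equation}
provided that some $\mathbb R$-linear function on $\C$ is positive on all the $\lambda_j$. They remark that it is enough for $\lambda$ to avoid finitely many hyperplanes coming from a resolution of $D$. They also give weights for which \eqref{E:inv} fails, and they set aside the case $\deg\lambda=0$. Their sufficient condition is not necessary, whichever resolution is used (Example \ref{X:cusps}).

Our purpose is to treat all weights. Put $N=\deg F$ and $U=\PP^n\setminus D$. Fix a projective birational morphism $\pi:X\to\PP^n$, an isomorphism over $U$, such that $X$ is smooth and $\pi^{-1}(D)$ is a simple normal crossing divisor. For a component $E$ of $\pi^{-1}(D)$ let $E^\circ$ be the complement in $E$ of the other components, and let
\[
N_E=\ord_E(F),\qquad \lambda(E)=\sum_j\lambda_j\ord_E(F_j).
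\]
We call $E$ {\bf resonant} if $\lambda(E)=0$, and consider the constructible function
\[
\psi_\lambda(p)=\sum_{E\text{ resonant}}N_E\,\chi\big(E^\circ\cap\pi^{-1}(p)\big),\qquad p\in\PP^n.
\]
Our main result, Theorem \ref{T:main}, states that \emph{\eqref{E:inv} holds if and only if $\psi_\lambda$ vanishes identically and, in case $\deg\lambda=0$, also $\chi(U)=0$}. Equivalently, $\lambda$ lies on no slope of the Bernstein--Sato ideal of $(F_1,\dots,F_k)$.

Each degree can also be treated separately. If $\deg\lambda\ne0$, the {\bf defect}
\[
\delta_i=\deg_i(\nabla F)-\deg_i(\nabla\FF^\lambda)
\]
vanishes exactly when the Euler integral of $\psi_\lambda$ over a generic affine space of dimension $n-i$ does. This comes from two-sided bounds for $\delta_i$, which have a counterpart for $\deg\lambda=0$ (Theorem \ref{T:bounds}). Theorem \ref{T:exact} gives the value of $\delta_i$ for every $\lambda$ and every $i$. That formula involves analytic data, and Example \ref{X:moduli} shows that no formula in terms of $\lambda$ and the topology of $(\PP^n,D)$ exists.

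Apart from \cite{FP}, the closest work is that of Sattelberger and van der Veer \cite{SV}. For sch\"on very affine varieties they identify the hyperplanes of weights along which critical points run to the boundary, by means of the condition $\chi(E^\circ)\neq0$, and they compare these with Bernstein--Sato slopes. Their proof uses that the logarithmic cotangent bundle is globally generated. For an arbitrary $D$ this fails, and the terms of $\psi_\lambda$ occur with both signs. The function $\psi_\lambda$ can be read from Sabbah's multi-variable zeta function \cite{Sab}, whose relation with Bernstein--Sato ideals is known from \cite{BLSW,BVWZ,Mai}. What we add to that relation is the link with the degrees.

In \S\ref{S:zeros} we prove two general formulas about zeros of logarithmic forms with some vanishing residues. In \S\ref{S:flag} we express the degrees as numbers of such zeros and estimate how the zeros move with the weights. The defects are studied in \S\ref{S:defect}. The main result and the examples that delimit it are in \S\ref{S:main}.

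\section{Logarithmic Forms and Their Zeros}\label{S:zeros}

In this section $Y$ is a smooth projective variety of dimension $s\geq1$, $B\subset Y$ is a simple normal crossing divisor and $W=Y\setminus B$. A {\bf logarithmic form} is a global section $\eta$ of $\Omega^1_Y(\log B)$, and its {\bf zeros} are its zeros as a section of this bundle. If $z$ belongs to a system of coordinates adapted to $B$ and defines the component $E$, then the coefficient of $dz/z$ in $\eta$ is
\begin{equation}\label{E:res}
\Res_E\eta+z\cdot(\text{holomorphic function}).
\end{equation}
In particular $\eta$ has no zero on a component with non-zero residue. As in \cite{Sil,CHKS,FP}, zeros will be counted with the logarithmic Gauss--Bonnet formula
\begin{equation}\label{E:GB}
c_s\big(\Omega^1_Y(\log B)\big)=(-1)^s\chi(W).
\end{equation}

\subsection{Pencils of Logarithmic Forms}\label{SS:pencil}

Assume that $W$ is affine. Let $\eta_0,\eta_\infty$ be logarithmic forms such that $\eta_\infty$ has non-zero residue along every component of $B$. The pencil $\eta_t=\eta_0+t\eta_\infty$ is a section of $\mathcal E=\Omega^1_Y(\log B)\boxtimes\mathcal O(1)$ on $Y\times\PP^1$. Let $Z$ be its zero scheme.

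Let $T\subset\PP^1$ be the cofinite set of parameters for which no residue vanishes. The fibres of $Z$ over $T$ are complete subschemes of $W$, hence finite. Thus $Z_{|T}$ is a local complete intersection, finite and flat over $T$, of degree $(-1)^s\chi(W)$. For small $t\ne0$ the zeros of $\eta_t$ are therefore given by $(-1)^s\chi(W)$ convergent Puiseux {\bf arcs} $y(t)$. We repeat arcs according to multiplicity, list conjugate arcs separately, and normalize orders by $\ord t=1$. An arc {\bf escapes} if $y(0)\in B$. A non-degenerate zero of $\eta_0$ in $W$ is the limit of exactly one arc.

\begin{lemma}\label{L:slow}
Suppose that $y(0)$ lies on the component $E$ of $B$, with local equation $z$. Then $\Res_E\eta_0=0$ and $0<\ord z(y(t))\le1$.
\end{lemma}

\begin{proof}
By \eqref{E:res} we have $\Res_E\eta_0+t\Res_E\eta_\infty=O(z(y(t)))$, and $\Res_E\eta_\infty\neq0$.
\end{proof}

The next formula resembles the formula of Loeser and Sabbah \cite{LS} for determinants of periods, with critical points in the place of integrals. It needs no assumption on the zero locus of $\eta_0$.

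\begin{proposition}\label{P:norm}
For every invertible regular function $f$ on $W$,
\[
\sum_{\text{arcs}}\ord f(y(t))=(-1)^{s-1}\sum_{\Res_E\eta_0=0}\ord_E(f)\,\chi(E^\circ).
\]
\end{proposition}

\begin{proof}
The localized top Chern class \cite[\S14.1]{Fu} is an element of $A_1(Z)$ which maps to $c_s(\mathcal E)$ and restricts to the fundamental cycle of $Z_{|T}$. So $c_s(\mathcal E)$ is represented by a cycle
\[
\zeta+\sum_{t\notin T}\zeta_t ,
\]
where $\zeta$ is the closure of $[Z_{|T}]$ and $\zeta_t$ is a $1$-cycle supported on $Z\cap(Y\times\{t\})$.

Write $\operatorname{div}(f)=\Delta+\Delta'$, where $\Delta$ collects the components with $\Res_E\eta_0=0$, and pull these divisors back to $Y\times\PP^1$. By \eqref{E:res}, the support of $\Delta$ meets $Z$ only over $t=0$, and the support of $\Delta'$ does not meet $Z$ over $t=0$. Hence $\Delta\cdot\zeta_t=0$ for $t\ne0$, and
\[
\Delta\cdot\zeta_0=\operatorname{div}(f)\cdot\zeta_0-\Delta'\cdot\zeta_0=0 .
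\]
For the same reason $\Delta\cdot\zeta$ is the part of the intersection of $\operatorname{div}(f)$ with $\zeta$ that lies over $t=0$. This is the left hand side of the statement, which is therefore equal to $\Delta\cdot c_s(\mathcal E)$.

The residue sequence presents $\Omega_Y^1(\log B)_{|E}$ as an extension of $\mathcal O_E$ by the bundle $\Omega^1_E(\log(E\setminus E^\circ))$. So \eqref{E:GB} gives
\[
(E\times\PP^1)\cdot c_s(\mathcal E)=c_{s-1}\big(\Omega_Y^1(\log B)_{|E}\big)=(-1)^{s-1}\chi(E^\circ).\qedhere
\]
\end{proof}

\subsection{Milnor Fibres along the Boundary}

Here $W$ need not be affine. Let $\eta$ be a closed logarithmic form and let $Y'\supset W$ be the complement of the components with non-zero residue. On $Y'$ the form $\eta$ is holomorphic. For $y\in Y'$ let $g$ be a local primitive with $g(y)=0$. Let $\mathcal M_y$ be its {\bf Milnor fibre}, the intersection of $g^{-1}(\epsilon)$ with a small ball around $y$, for $\epsilon\ne0$ sufficiently small. Set
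\begin{equation}\label{E:mu}
\mu(y)=(-1)^s\big(\mathbf 1_W(y)-\chi(\mathcal M_y\cap W)\big).
\end{equation}
On $W$ this function vanishes away from the zeros of $\eta$ and equals $1$ at the non-degenerate ones.

\begin{proposition}\label{P:milnor}
The function $\mu$ is constructible and $\int_{Y'}\mu\,d\chi=(-1)^s\chi(W)$.
\end{proposition}

\begin{proof}
We use the following case of Behrend's theorem \cite{Beh}. Suppose that a closed regular $1$-form on a smooth variety of dimension $e$ has a projective zero scheme. Then $(-1)^e(1-\chi(\mathcal M_y))$ is a constructible function, and its Euler integral is the degree of the localized top Chern class. (The description of Behrend's function by Milnor fibres comes from \cite{PP}; see \cite[\S4]{JS} for analytic primitives.)

For a set $J$ of components with zero residue let $E_J$ be their intersection, with $E_\emptyset=Y$. The restriction of $\eta$ to $E_J$ is logarithmic along $E_J\setminus Y'$, with non-zero residues. Its zero scheme is thus projective and contained in $Y'$. Behrend's theorem and \eqref{E:GB} give
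\[
\chi(E_J\cap Y')=\int_{Y'}\big(\mathbf 1_{E_J}(y)-\chi(\mathcal M_y\cap E_J)\big)\,d\chi .
\]
Multiply by $(-1)^{|J|}$ and sum, using that $\sum_J(-1)^{|J|}\mathbf 1_{E_J}=\mathbf 1_W$ on $Y'$.
\end{proof}

\section{Logarithmic Forms on a Generic Flag}\label{S:flag}

Let $\Sigma^0\subset\dots\subset\Sigma^n=\PP^n$ be a flag of linear spaces, generic with respect to $\pi$ and $\lambda$. Put
\[
A^s=\Sigma^s\setminus\Sigma^{s-1},\qquad \chi_s=(-1)^s\chi(\Sigma^s\cap U).
\]
For $s\geq1$ let $L\subset\C^{n+1}$ be the cone over $\Sigma^s$ and let $\xi\in L^*$ be an equation of $\Sigma^{s-1}$. Euler's relation reads $\langle\omega_\lambda(x),x\rangle=\deg\lambda$, so
\[
\eta^s_\lambda={\omega_\lambda}_{|L}-(\deg\lambda)\frac{d\xi}{\xi}
\]
is a rational $1$-form on $\Sigma^s$. By Bertini's Theorem $Y_s=\pi^{-1}(\Sigma^s)$ is smooth and transverse to the strata of $\pi^{-1}(D)$, and $B_s=Y_s\cap\pi^{-1}(D\cup\Sigma^{s-1})$ has simple normal crossings. The form $\eta_\lambda^s$ is logarithmic on $(Y_s,B_s)$. Its residue is $\lambda(E)$ along the components of $E\cap Y_s$ and $-\deg\lambda$ along $Y_{s-1}$.

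\subsection{Degrees as Numbers of Zeros}

Let $C\subset U$ be the set where $\omega_\lambda$ vanishes. It is empty unless $\deg\lambda=0$. In that case let $c_s$ be the number of zeros of $\eta^s_\lambda$ on $(\Sigma^s\cap U)\setminus C$. Thus $c_n=0$, and we put $c_0=1$. The following lemma restates \cite[Theorem 1 and Corollary 2]{FP}. We give a short proof that also allows zero weights.

\begin{lemma}\label{L:count}
Let $0\le i\le n-1$ and $s=n-i$.
\begin{enumerate}
\item[(a)] If $\deg\lambda\ne0$, the zeros of $\eta_\lambda^s$ on $A^s\cap U$ are non-degenerate and their number is $\deg_i(\nabla\FF^\lambda)$.
\item[(b)] If $\deg\lambda=0$, the zeros counted by $c_s$ are non-degenerate and $\deg_i(\nabla\FF^\lambda)=c_s+c_{s-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma^\circ\subset\PP^n\times\check\PP^n$ be the graph of $\nabla\FF^\lambda$ over $U\setminus C$, let $\Gamma_\lambda$ be its closure, and let $I$ be the incidence hypersurface. Write $\Sigma^\perp$ for the space of hyperplanes containing $\Sigma$. Then $\deg_i(\nabla\FF^\lambda)=\Gamma_\lambda\cdot P$, where $P=\Sigma^s\times(\Sigma^{s-1})^\perp$. The divisor cut by $I$ on $P$ is $P_s+P_{s-1}$, where $P_j=\Sigma^j\times(\Sigma^j)^\perp$. The group $\mathrm{PGL}_{n+1}$ moves the flag and acts transitively on $I$ and on its complement. So Kleiman's theorem \cite{Kl} applies in each of these two spaces.

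In case (a), $\Gamma^\circ$ is disjoint from $I$. The set $\Gamma_\lambda\setminus\Gamma^\circ$ has dimension at most $n-1$, so it misses $P$ both in $I$ and outside $I$. Moreover $P$ is transverse to $\Gamma^\circ$, and the scheme $P\cap\Gamma^\circ$ is the zero scheme of $\eta_\lambda^s$ on $A^s\cap U$.

In case (b), $\Gamma_\lambda\subset I$, so $\Gamma_\lambda\cdot P$ is the intersection number of $\Gamma_\lambda$ and $P_s+P_{s-1}$ in $I$. Inside $I$, each $P_j$ meets $\Gamma_\lambda$ transversally and only in $\Gamma^\circ$. The intersection is the zero scheme of the restriction of $\omega_\lambda$ to $(\Sigma^j\cap U)\setminus C$.
\end{proof}

For $\lambda=(1,\dots,1)$ no residue vanishes, and we recover the formula of \cite{DP,Huh}:
\begin{equation}\label{E:DP}
\deg_{n-s}(\nabla F)=(-1)^s\chi(A^s\cap U)=\chi_s+\chi_{s-1}.
\end{equation}

\subsection{Moving the Weights}

Put $\lambda_t=\lambda+t(1,\dots,1)$ and $f=F_{|L}/\xi^N$. Then $\eta^s_{\lambda_t}=\eta^s_\lambda+t\,df/f$ is a pencil as in \S\ref{SS:pencil} on $(Y_s,B_s)$, with $W=A^s\cap U$. Consider the system
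\begin{equation}\label{E:aff}
\omega_{\lambda_t}(x)_{|L}=\xi,\qquad x\in L,\quad F(x)\neq0 .
\end{equation}
By Euler's relation it implies $\xi(x)=\deg\lambda+Nt$, which is non-zero for small $t\ne0$. For such $t$ the map $x\mapsto[x]$ identifies the scheme \eqref{E:aff} with the zero scheme of $\eta^s_{\lambda_t}$. So each arc $y(t)$ has a unique lift $x(t)$ solving \eqref{E:aff}, and
\begin{equation}\label{E:Ff}
F(x(t))=(\deg\lambda+Nt)^N f(y(t)).
\end{equation}
Lemma \ref{L:slow} bounds from above the order with which an arc approaches the boundary. The symmetry underlying the Legendre transform gives a bound from below.

\begin{lemma}\label{L:fast}
If $\xi\in L^*$ is generic, then every lifted arc has a limit $x(0)\in L$, and $x(t)=x(0)+O(t)$.
\end{lemma}

\begin{proof}
The map $(x,t)\mapsto(\omega_{\lambda_t}(x)_{|L},t)$ is a morphism between varieties of equal dimension. Hence it is a finite \'etale cover, possibly empty, over a set $\{t\,h(\xi,t)\ne0\}$, where $h$ is a polynomial not divisible by $t$. We work near a point $(\xi,0)$ with $h(\xi,0)\ne0$. After a substitution $t=u^e$, the solutions of \eqref{E:aff} become Laurent series
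\[
x=\sum_j x^{(j)}(\xi)\,u^j
\]
with holomorphic coefficients. There are finitely many polar terms, because $x$ is integral over $\C[\xi,t,1/(th)]$.

Take dual coordinates on $L$ and $L^*$, and let $\mathsf H$ be the Hessian matrix of $\log\FF^{\lambda_t}$ on $L$. Differentiating \eqref{E:aff} gives
\[
\mathsf H\,\frac{\partial x}{\partial\xi}=\mathrm{Id},\qquad \mathsf H\,\frac{\partial x}{\partial t}=-\operatorname{grad}\log F .
\]
So $\partial x/\partial\xi=\mathsf H^{-1}$ is symmetric, and
\[
\frac{\partial x_a}{\partial t}=-\sum_b\frac{\partial x_b}{\partial\xi_a}\,\frac{\partial\log F}{\partial x_b}=-\frac1{F(x)}\,\frac{\partial (F(x))}{\partial\xi_a}.
\]
Differentiation with respect to $\xi_a$ does not lower the order in $u$, so the right hand side has no pole along $u=0$. The left hand side is $\sum_j (j/e)\,x_a^{(j)}u^{j-e}$. Therefore $x^{(j)}$ vanishes identically for all non-zero $j<e$.
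\end{proof}

\section{The Defects for Arbitrary Weights}\label{S:defect}

\subsection{Two-sided Bounds}

For $0\le i\le n-1$ and $s=n-i$ set
\[
r_i=(-1)^{s-1}\int_{A^s}\psi_\lambda\,d\chi=(-1)^{s-1}\sum_{E\text{ resonant}}N_E\,\chi\big(E^\circ\cap\pi^{-1}(A^s)\big).
\]
The {\bf resonant locus} $R$ is the set of points of $\pi^{-1}(D)$ which lie on resonant components only. Put
\[
m=\min_{y\in R}\ \mult_{\pi(y)}D,\qquad M=\max_{y\in R}\ \sum_{E\ni y}N_E ,
\]
with $m=N$ and $M=0$ if $R$ is empty. Note that $1\le m\le N$.

\begin{theorem}\label{T:bounds}
Let $\lambda\in\C^k\setminus\{0\}$ and $0\le i\le n-1$.
\begin{enumerate}
\item[(a)] If $\deg\lambda\neq0$ then
\[
0\le m\,\delta_i\le r_i\le M\delta_i .
\]
In particular $\deg_i(\nabla\FF^\lambda)=\deg_i(\nabla F)$ if and only if $r_i=0$.
\item[(b)] If $\deg\lambda=0$ then $0\le m\,\delta_i\le\rho_i\le(M+N)\,\delta_i$, where
\[
\rho_i=r_i+N\Big((-1)^{n-i}\chi(U)+\sum_{j=0}^{i-1}(-1)^{i-1-j}\delta_j\Big).
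\]
In particular $\deg_i(\nabla\FF^\lambda)=\deg_i(\nabla F)$ if and only if $\rho_i=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The numbers involved do not depend on the generic flag. So we fix $\Sigma^s$ and then choose $\xi\in L^*$ generic. By \eqref{E:DP} the pencil $\eta^s_{\lambda_t}$ has $\deg_i(\nabla F)$ arcs. Call $\ord F(x(t))$ the {\bf order} of an arc. By Lemma \ref{L:fast} it is non-negative, and it is positive exactly when $F(x(0))=0$.

We first bound a positive order. By Lemma \ref{L:fast} it is at least the multiplicity of $F$ at $x(0)$. If $x(0)=0$, this multiplicity is $N\ge m$. Otherwise $\pi(y(0))=[x(0)]\in D$, so $y(0)\in R$ by Lemma \ref{L:slow}, and the multiplicity is again at least $m$. Lemma \ref{L:slow} also gives $\ord f(y(t))\le M$, since the pole of $f$ along $Y_{s-1}$ can only lower this number. By \eqref{E:Ff}, a positive order therefore lies in $[m,M]$ in case (a), and in $[m,M+N]$ in case (b).

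(a) Here $\xi(x(0))=\deg\lambda\ne0$, so the arcs of order zero are those which do not escape. By Lemma \ref{L:count} there are $\deg_i(\nabla\FF^\lambda)$ of them. Thus exactly $\delta_i$ arcs have positive order. The residue along $Y_{s-1}$ is non-zero, so \eqref{E:Ff} and Proposition \ref{P:norm} show that their orders add up to $r_i$. This proves (a).

(b) Now the residue along $Y_{s-1}$ vanishes, and this component contributes $-N\chi_{s-1}$ in Proposition \ref{P:norm}. By \eqref{E:DP} and \eqref{E:Ff}, the sum of all the orders is
\[
N(\chi_s+\chi_{s-1})+r_i-N\chi_{s-1}=r_i+N\chi_s .
\]
We single out two kinds of arcs.

First, the generic hyperplane $\Sigma^{s-1}$ of $\Sigma^s$ avoids the $c_s$ non-degenerate zeros of Lemma \ref{L:count}. Each of these zeros is the limit of one arc $y(t)$, which has order $N$ by \eqref{E:Ff}.

Second, we may assume that $\xi$ is a regular value of $x\mapsto\omega_\lambda(x)_{|L}$. The arcs of order zero then correspond bijectively to the solutions of \eqref{E:aff} for $t=0$. These solutions satisfy $\xi(x)=0$. Since the coefficients of $\omega_\lambda$ are homogeneous of degree $-1$, the solutions correspond bijectively to the points $[x]\in\Sigma^{s-1}\cap U$ at which $\omega_\lambda(x)$ vanishes on $\ker\xi$ but not on $L$. As $\Sigma^{s-1}$ avoids the $c_s$ points above, there are exactly $c_{s-1}$ such points.

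The remaining arcs have positive order. Their number is
\[
(\chi_s-c_s)+(\chi_{s-1}-c_{s-1})=\delta_{n-s},
\]
where the equality follows from Lemma \ref{L:count} and \eqref{E:DP}. Their orders add up to $r_i+N(\chi_s-c_s)$. The displayed equality holds for every $s\ge 1$, and $\chi_n-c_n=(-1)^n\chi(U)$. Solving this recursion for $\chi_s-c_s$ shows that the sum is $\rho_i$.
\end{proof}

For a hyperplane $\Pi\subset\C^k$ let $r_i(\Pi)$ be defined like $r_i$, the sum being taken over the components $E$ with $\{\nu:\nu(E)=0\}=\Pi$.

\begin{corollary}
Among the weights with $\deg\lambda\ne0$, those for which $\deg_i(\nabla\FF^\lambda)\ne\deg_i(\nabla F)$ are exactly those which lie on one of the finitely many hyperplanes $\Pi$ with $r_i(\Pi)\ne0$.
\end{corollary}

\begin{proof}
We have $r_i=\sum_{\Pi\ni\lambda}r_i(\Pi)$. Each term is non-negative, by Theorem \ref{T:bounds}(a) applied to a generic point of $\Pi$.
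\end{proof}

\subsection{The Exact Value}

Let $\mu_s$ be the function \eqref{E:mu} of the form $\eta_\lambda^s$ on $Y_s$. The boundary is taken to be $B_s$ if $\deg\lambda\ne0$, and $Y_s\cap\pi^{-1}(D)$ if $\deg\lambda=0$. The Milnor fibres in question are those of the local determinations of $\FF^\lambda/\xi^{\deg\lambda}$ on $Y_s$.

\begin{theorem}\label{T:exact}
Let $\lambda\in\C^k\setminus\{0\}$, $0\le i\le n-1$ and $s=n-i$. If $\deg\lambda\ne0$ then
\[
\delta_i=(-1)^{s-1}\int_{R\cap\pi^{-1}(A^s)}\chi\big(\mathcal M_y\setminus\pi^{-1}(D)\big)\,d\chi(y).
\]
If $\deg\lambda=0$ then $\delta_i=v_s+v_{s-1}$, where $v_0=0$ and, for $j\geq 1$, $v_j$ is the Euler integral of $\mu_j$ over $Y_j\cap(R\cup\pi^{-1}(C))$.
\end{theorem}

\begin{proof}
Suppose that $\deg\lambda\neq0$. The domain of $\mu_s$ is the disjoint union of $A^s\cap U$ and $R\cap\pi^{-1}(A^s)$. By Lemma \ref{L:count} the integral over the first set is $\deg_i(\nabla\FF^\lambda)$. By Proposition \ref{P:milnor} and \eqref{E:DP} the total integral is $\deg_i(\nabla F)$.

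If $\deg\lambda=0$, the same argument gives $\chi_j=c_j+v_j$. We conclude by Lemma \ref{L:count}(b) and \eqref{E:DP}.
\end{proof}

The following case includes all line arrangements, and in particular \cite[Example 1]{FP}.

\begin{example}
Let $D\subset\PP^2$ have only ordinary multiple points. Suppose that $\deg\lambda$ and all the $\lambda_j$ are non-zero. Then $\delta_0=\sum_p(\mult_pD-2)$, the sum being over the singular points $p$ with $\sum_j\lambda_j\mult_pF_j=0$.
\end{example}

\begin{proof}
Blow up each singular point once. The resonant components are the exceptional curves $E_p$ over the points in the sum. The restriction of $\eta^2_\lambda$ to $E_p$ does not depend on $\xi$. It has $\mult_pD$ simple poles, hence $\mult_pD-2$ zeros counted with multiplicity. For generic $\xi$, the term $(\deg\lambda)\,d\xi/\xi$ makes a local primitive of $\eta^2_\lambda$ a submersion at these zeros. So if the restriction vanishes to order $e\ge0$ at $y\in E_p^\circ$, then $\mathcal M_y$ is a disc meeting $E_p$ in $e+1$ points. Thus $y$ contributes $e$ in Theorem \ref{T:exact}.
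\end{proof}

\section{The Main Result: Weights that Preserve the Degrees}\label{S:main}

The {\bf Bernstein--Sato ideal} of $(F_1,\dots,F_k)$ consists of the polynomials $b\in\C[\nu_1,\dots,\nu_k]$ such that $b(\nu)\,\FF^\nu\in\mathcal D[\nu]\cdot F\,\FF^\nu$, where $\mathcal D$ is the Weyl algebra of $\C^{n+1}$. The codimension one components of its zero locus are affine hyperplanes. Their translates through the origin are called its {\bf slopes}.

Let $\mathcal W\subset T^*\C^{n+1}\times\C^k$ be the closure of
\[
\{(x,\omega_\nu(x),\nu)\ :\ F(x)\ne0,\ \nu\in\C^k\}.
\]
Maisonobe \cite[R\'esultats 3 and 6]{Mai}, building on his work with Brian\c con and Merle, proved that the union of the slopes is the projection of $\mathcal W\cap\{F=0\}$ to $\C^k$. This is the equivalence of (c) and (d) below, and it is used nowhere else.

\begin{theorem}\label{T:main}
For every $\lambda\in\C^k\setminus\{0\}$ the following are equivalent.
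\begin{enumerate}
\item[(a)] $\deg_i(\nabla\FF^\lambda)=\deg_i(\nabla F)$ for $i=0,\dots,n-1$.
\item[(b)] The function $\psi_\lambda$ vanishes identically, and $\chi(U)=0$ if $\deg\lambda=0$.
\item[(c)] No point of $\mathcal W\cap\{F=0\}$ lies over $\lambda$.
\item[(d)] $\lambda$ lies on no slope of the Bernstein--Sato ideal of $(F_1,\dots,F_k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a). All the $r_i$ vanish. Apply Theorem \ref{T:bounds}, by induction on $i$ if $\deg\lambda=0$.

\smallskip
(a)$\Rightarrow$(c). Call a weight $\nu$ general if $\deg\nu\ne0$ and $\nu(E)\ne0$ for every $E$. For such a weight,
\begin{equation}\label{E:blow}
\|\omega_\nu(x)\|\to\infty\quad\text{when $x$ tends to a non-zero point of }\{F=0\}.
\end{equation}
Indeed, take a bounded sequence of covectors in an affine chart of $\PP^n$ and pull it back to $X$. If the base points converge to a point of $E=\{z=0\}$, then the coefficient of $dz/z$ tends to $0$. For $\omega_\nu$ this coefficient tends to $\nu(E)\neq0$.

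Suppose that (a) holds and (c) fails. Since $\mathcal W$ is irreducible, there is a smooth connected pointed curve $(S,o)$ and a morphism $u\mapsto(x(u),\xi(u),\nu(u))$ from $S$ to $\mathcal W$ with the following properties: $F(x(o))=0$ and $\nu(o)=\lambda$, while $F(x(u))\ne0$ and $\nu(u)$ is general for $u\ne o$. Let $G\subset\PP^n\times\check\PP^n\times S$ be the closure of
\[
G^\circ=\big\{([x],[\omega_{\nu(u)}(x)],u)\ :\ F(x)\ne0,\ \omega_{\nu(u)}(x)\ne0\big\}.
\]
It is irreducible of dimension $n+1$ and flat over $S$. After shrinking $S$, its fibre over each $u\ne o$ is, as a cycle, the closed graph $\Gamma_{\nu(u)}$.

The class of a graph is determined by $\deg_0,\dots,\deg_{n-1}$. General weights satisfy (b), hence (a). So $\Gamma_{\nu(u)}$ and $\Gamma_\lambda$ have the same class. The fibre $G_o$ is the sum of $\Gamma_\lambda$ and an effective cycle, which has class zero and is therefore zero. Thus $G_o=\Gamma_\lambda$.

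In homogeneous coordinates $(x,\xi)$, the equation $\xi=\sigma\,\omega_{\nu(u)}(x)$ defines a section $\sigma$ of $\mathcal O(1,1)$ on $G^\circ$. It equals $\xi(x)/\deg\nu(u)$ for $u\neq o$, so it is also regular on $G\setminus G_o$. Since $G_o\setminus G^\circ$ has codimension at least two in $G$, the section $\sigma$ is regular on the normalization $\widetilde G$. By \eqref{E:blow} it vanishes on the part of the hypersurface $\{F=0\}\subset\widetilde G$ lying over $S\setminus\{o\}$. This hypersurface has no component over $o$, because $G_o=\Gamma_\lambda$. Hence $\sigma$ vanishes on all of it.

The map $u\mapsto([x(u)],[\xi(u)],u)$ sends $S\setminus\{o\}$ into $G^\circ$ and extends to a morphism $S\to\widetilde G$. Along it the Fubini--Study norm of $\sigma$ is
\[
\|x(u)\|^{-1}\,\|\xi(u)\|^{-1}.
\]
This stays bounded near $o$, so $x(o)\ne0$. Then the image of $o$ lies on $\{F=0\}$, and the norm must tend to $0$. This is impossible, as $x(u)$ and $\xi(u)$ are bounded near $o$.

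\smallskip
(c)$\Rightarrow$(b). The total space $\widehat X$ of $\pi^*\mathcal O(-1)$ gives an embedded resolution $\widehat\pi:\widehat X\to\C^{n+1}$ of $\{F=0\}$. Its boundary components are the pull-backs of the $E$ and the zero section $E_0$. For the latter $E_0^\circ\simeq U$, $N_{E_0}=N$ and $\lambda(E_0)=\deg\lambda$. Define $\widehat\psi$ on $\C^{n+1}$ from $\widehat\pi$ as $\psi_\lambda$ was defined from $\pi$. Then $\widehat\psi(x)=\psi_\lambda([x])$ for $x\ne0$. Moreover $\widehat\psi(0)$ is $N\chi(U)$ if $\deg\lambda=0$, and is $0$ otherwise. So we must show that $\widehat\psi(q)=0$ for every $q\in\C^{n+1}$.

Put $z_a=x_a-q_a$. For $J\subset\{0,\dots,n\}$ let
\[
O_J=\{z_a\ne1\text{ for all }a,\quad z_a\ne0\text{ for }a\in J\}\subset\C^{n+1}.
\]
Since $\sum_J(-1)^{|J|}\mathbf 1_{O_J}=\mathbf 1_{\{q\}}$, it suffices to prove that $\int_{O_J}\widehat\psi\,d\chi=0$ for every $J$.

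Choose a smooth projective variety $Y$ with a birational morphism to $(\PP^1)^{n+1}$ which agrees with $\widehat\pi$ over $O_J$, and such that the complement $B$ of the affine variety $W=O_J\setminus\{F=0\}$ has simple normal crossings. Let $\theta$ be a generic linear combination of the forms $dz_a/(z_a-1)$, for all $a$, and $dz_a/z_a$, for $a\in J$. Put
\[
\eta_0=\omega_\lambda+\theta,\qquad\eta_\infty=\frac{dF}{F}+\theta .
\]
A component of $B$ disjoint from $\widehat\pi^{-1}(O_J)$ is a zero or a pole of some $z_a-1$, or of some $z_a$ with $a\in J$. As $\theta$ is generic, both $\eta_0$ and $\eta_\infty$ have non-zero residue along it. Along any other component $E$ their residues are $\lambda(E)$ and $N_E$. So \S\ref{SS:pencil} applies.

By Lemma \ref{L:slow}, an escaping arc $y(t)$ would converge in $\C^{n+1}$ to a point of $O_J\cap\{F=0\}$. The covector $\omega_{\lambda_t}(y(t))=-(1+t)\,\theta(y(t))$ would then converge as well, contrary to (c). Hence no arc escapes, and Proposition \ref{P:norm} with $f=F$ gives $\int_{O_J}\widehat\psi\,d\chi=0$.
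\end{proof}

Under the half-plane hypothesis of \cite[Theorem 3]{FP}, no component is resonant and $\deg\lambda\neq0$, so (b) holds trivially. Resonance by itself does not force a defect.

\begin{example}\label{X:cusps}
Let $F_1=y^2z-x^3$, $F_2=x^2z-y^3$, and let $F_3$ be a generic linear form. For $\lambda=(1,-1,1)$ every resolution has a resonant component, and yet \eqref{E:inv} holds. For $\lambda=(2,-3,1)$ we have $\delta_0=1$.
\end{example}

\begin{proof}
Away from $p=[0:0:1]$ the curve $D$ has simple normal crossings. Its minimal resolution has five exceptional curves, all over $p$. The orders of $(F_1,F_2)$ along them are $(2,2)$, $(3,2)$, $(6,4)$, $(2,3)$, $(4,6)$, and the numbers $\chi(E^\circ)$ are $0,1,-1,1,-1$. For the first weight only the first curve is resonant. It appears on every resolution, but $\psi_\lambda=0$. For the second weight $r_0=10-5=5$ and $m=4$, so Theorem \ref{T:bounds} forces $\delta_0=1$.
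\end{proof}

For hyperplane arrangements the criterion is combinatorial; compare \cite{SV}. Let the $F_j$ be linear forms without a common zero in $\PP^n$. For an {\bf edge} $K$, that is, a non-empty intersection of some of the hyperplanes, let $N_K$ be the number of hyperplanes containing $K$ and $\lambda_K$ the sum of their weights. Let $U_K$ be their complement in the projectivized normal space of $K$, and let $K^\circ$ be the complement in $K$ of the other hyperplanes. The number $\beta_K=(-1)^{\dim U_K}\chi(U_K)$ is non-negative, and $K$ is called {\bf dense} when $\beta_K>0$.

\begin{example}
For such an arrangement and $\deg\lambda\ne0$, we have $\delta_i>0$ if and only if $\lambda_K=0$ for some dense edge $K$ of dimension at least $i$. If $K$ is the only edge with $\lambda_K=0$, then $\delta_i=\beta_K\,b_{\dim K-i}(K^\circ)$, and both bounds of Theorem \ref{T:bounds}(a) are attained.
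\end{example}

\begin{proof}
Blow up all the edges in order of increasing dimension. The component $E_K$ over $K$ has multiplicity $N_K$ and residue $\lambda_K$, and $E_K^\circ\simeq K^\circ\times U_K$. The number $(-1)^{\dim K-i}\chi(K^\circ\cap A^{n-i})$ is the Betti number $b_{\dim K-i}(K^\circ)$, cf.\ \cite{DP,Huh}. It is positive for $i\le\dim K$, because the arrangement induced on $K$ is essential, and it is zero otherwise. So
\[
r_i=\sum_{\lambda_K=0}N_K\,\beta_K\,b_{\dim K-i}(K^\circ).
\]
If only one edge has weight zero, then $R=E_K^\circ$ and $m=M=N_K$.
\end{proof}

One might hope that the defect itself, and not only its vanishing, is determined by the numerical data of a resolution. This is false.

\begin{example}\label{X:moduli}
For $a\ne\pm1$ consider the function of degree zero
\[
\FF_a=\frac{(x^2-z^2)(y^2-z^2)}{(x-az)^2\,y^2}.
\]
The underlying arrangements of six lines form a topologically trivial family with constant weights. Nevertheless the pair $(\deg_0,\deg_1)$ of $\nabla\FF_a$ is $(4,5)$ for $a\ne0$ and $(3,4)$ for $a=0$. Likewise, for the function $w\,\FF_a$ of degree one in four variables, $\deg_0$ is $4$ for $a\ne0$ and $3$ for $a=0$.
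\end{example}

\begin{proof}
Each of the line arrangements has two triple points and nine nodes, and the intersection lattice is constant. So both families are topologically trivial \cite{Ra}. In the chart $z=1$,
\[
\frac12\,\frac{d\FF_a}{\FF_a}=\frac{(1-ax)\,dx}{(x^2-1)(x-a)}+\frac{dy}{y(y^2-1)},
\]
and this form has no zero. Its restriction to a generic line $y=\alpha x+\gamma$ has six simple poles and the numerator
\[
(1-ax)\,y(y^2-1)+\alpha(x^2-1)(x-a).
\]
For $a\ne0$ the numerator has degree four, so $c_1=4$. For $a=0$ it has degree three. The fourth zero then lies on $z=0$, and it belongs to $C$ because $\FF_0=(1-z^2/x^2)(1-z^2/y^2)$. So $c_1=3$. Lemma \ref{L:count} gives $(\deg_0,\deg_1)=(c_1,c_1+1)$.

Finally, by homogeneity $\deg_0$ is the number of solutions of $\omega_\lambda(x)=\xi$ for generic $\xi$. Multiplication by $w$ only adds an equation $1/w=\text{constant}$.
\end{proof}

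The reduced sextic in this example has $\deg_1=5$. So in degree zero even the vanishing of the single defect $\delta_1$ is not a topological condition. This is why the earlier defects appear in Theorem \ref{T:bounds}(b).

\end{document}
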